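\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}

\title[Minimal Heights of Unitary $p$-Divisible Groups]{A Short Proof of the Minimal Height Theorem for Supersingular Unitary $p$-Divisible Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p>2$. Andrews, Bhamidipati, Fox, Goodson, Groen and Nair determined which integers are minimal heights of supersingular unitary $p$-divisible groups of signature $(a,g-a)$ over $k$. We give a short, self-contained proof of their theorem. It consists of one pigeonhole argument, one index count and one family of examples, and it treats all signatures at once. The same method recovers their sharp bound on isogeny cutoffs. It also determines the enhanced supersingular isogeny bound, which they had located to within one.
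\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a supersingular $p$-divisible group of dimension $g$ over an algebraically closed field $k$ of characteristic $p$. Its \emph{minimal height} $q_X$ is the least $r\geq 0$ such that some isogeny from $X$ to a superspecial group has kernel killed by $p^r$. Its \emph{isogeny cutoff} $b_X$ is the least $m\geq 1$ such that $X[p^m]$ determines the isogeny class of $X$. Nicole and Vasiu showed that $q_X\leq\lfloor g/2\rfloor$ \cite{NV1}, and their proof of Traverso's isogeny conjecture gives $b_X\leq\lceil g/2\rceil$ \cite{NV2}. Optimal bounds for every Newton polygon are due to Lau, Nicole and Vasiu \cite[Theorems 1.2 and 1.5]{LNV}.

The groups that occur on a unitary Shimura variety at an inert prime $p>2$ carry a polarization and an action of some signature $(a,g-a)$, where we may take $0<a\leq g-a$. For these groups the bounds can be made independent of $g$. Put
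\[
q_{\max}\coloneqq\min\Bigl\{a,\Bigl\lfloor\frac{g-1}{2}\Bigr\rfloor\Bigr\}=
\begin{cases} a & \text{if $g>2a$,}\\ a-1&\text{if $g=2a$.}\end{cases}
\]
The purpose of this note is to give a simpler proof of the main theorem of \cite{ABFGGN}.

\begin{introthm}[{\cite[Theorem 1]{ABFGGN}}]\label{thm:main}
The minimal heights of the supersingular unitary $p$-divisible groups of signature $(a,g-a)$ over $k$ are exactly the integers $0,1,\dots,q_{\max}$.
\end{introthm}

Let $M=M_0\oplus M_1$ be the Dieudonn\'e module of $X$ and let $\tau=p^{-1}F^2$. The upper bound asks for a power of $p$ that kills $\Lambda/M$, where $\Lambda=\sum_{n\geq0}\tau^nM$. The proof in \cite[Lemmas 3.2--3.6]{ABFGGN} climbs from $M$ to $\Lambda$ through the partial sums of this series, keeping track of four sequences of indices. It treats $M_0$ and $M_1$ separately, and it needs a further simultaneous induction when $g=2a$.

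We use only the single number $c=\operatorname{length}\bigl((M+\tau M)/M\bigr)$, and we measure $\Lambda/M$ in powers of $F$ instead of powers of $p$. The pigeonhole principle gives $F^c\Lambda\subseteq M$, with no reference to the unitary structure. The polarization makes $c$ even, the signature gives $c\leq 2a$, and supersingularity gives $c<g$. Since $F^2\Lambda=p\Lambda$, this is the upper bound. In particular, the drop at $g=2a$ needs no argument of its own: an even number less than $2a$ is at most $2a-2$.

Several ingredients are known, although we prove all of them here. The number $g-c$ is the $a$-number of $X$, and in that form the inclusion $F^c\Lambda\subseteq M$ is recorded by Yang \cite[Section 5]{Yang}, who refers to joint work with Grammatica and Skorobogatov. It reflects the strict growth of the layers of the filtration $M\cap F^j\Lambda$, an idea that goes back to Li \cite{Li}; compare also \cite[Lemma 2.4]{NV1}. The duality step in Lemma~\ref{lem:count} occurs in the proof of \cite[Lemma 3.5]{ABFGGN}. Our examples are cyclic modules from \cite[Example 3.3]{NV1}. With their unitary structure they are the case $g=2a+1$ of \cite[Example 4.5]{ABFGGN}, and as in both papers we add superspecial summands to them. The contribution of this note is the reduction of Theorem~\ref{thm:main} to these few facts.

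The method also gives something new. The \emph{enhanced} isogeny cutoff is defined like $b_X$, but using truncations together with their unitary structure. Its largest supersingular value is shown in \cite[Theorem 5.8]{ABFGGN} to lie between $\max\{1,q_{\max}\}$ and $q_{\max}+1$. We prove in Theorem~\ref{thm:cutoffs} that it equals $\max\{1,q_{\max}\}$.

Section~\ref{sec:background} fixes notation. Section~\ref{sec:isogenies} proves the upper bound in Theorem~\ref{thm:main}, and Section~\ref{sec:heights} shows that every value occurs, which completes the proof. Section~\ref{sec:cutoffs} then treats isogeny cutoffs, and Section~\ref{sec:shimura} states the consequence for Shimura varieties.

\section{Background}\label{sec:background}

From now on $p>2$. Let $W$ be the ring of Witt vectors of $k$, with Frobenius $\sigma$. For $W$-lattices $A\subseteq B$, the \emph{index} $[B:A]$ is the length of $B/A$. Bijective semilinear maps preserve indices.

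A \emph{unitary $p$-divisible group} of signature $(a,g-a)$ is a $p$-divisible group of dimension $g$ and height $2g$, with an action of $\zz_{p^2}$ and a principal quasi-polarization inducing the nontrivial involution of $\zz_{p^2}$, such that the two eigenspaces of the action on the Lie algebra have dimensions $a$ and $g-a$. Covariant Dieudonn\'e theory identifies these groups with the following modules \cite{VW}.

\begin{definition}
A \emph{unitary Dieudonn\'e module} of signature $(a,g-a)$ is a free $W$-module $M=M_0\oplus M_1$ of rank $2g$ equipped with
\begin{itemize}
\item a $\sigma$-linear operator $F$ and a $\sigma^{-1}$-linear operator $V$, each mapping $M_i$ into $M_{1-i}$, such that
\[FV=VF=p,\qquad [M_0:VM_1]=a,\qquad [M_1:VM_0]=g-a;\]
\item a perfect alternating pairing for which $M_0$ and $M_1$ are totally isotropic and
\[\langle Fx,Fy\rangle=p\,\sigma\langle x,y\rangle.\]
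\end{itemize}
\end{definition}

Signatures add in direct sums. We assume $0<a\leq g-a$, but we allow summands of signature $(0,1)$ and $(1,0)$.

Let $X$ be any $p$-divisible group over $k$, with Dieudonn\'e module $M$. The operator $\tau\coloneqq V^{-1}F=p^{-1}F^2$ is bijective on $N\coloneqq M[1/p]$ and commutes with $F$ and $V$. We use the following standard dictionary (see \cite{LO}).
\begin{itemize}
\item $X$ is supersingular if and only if $N$ contains a lattice $L$ with $\tau L=L$.
\item $X$ is superspecial if and only if $\tau M=M$.
\item Isogenies out of $X$ with kernel killed by $p^r$ correspond to lattices $L\subseteq N$, stable under $F$ and $V$, with $p^rL\subseteq M\subseteq L$.
\end{itemize}

\section{Isogenies to Superspecial Groups}\label{sec:isogenies}

In this section we prove the upper bound. Let $X$ be a supersingular unitary $p$-divisible group of signature $(a,g-a)$, with Dieudonn\'e module $M$, and set
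\[
\Lambda\coloneqq\sum_{n\geq0}\tau^nM=\Lambda_0\oplus\Lambda_1,\qquad c\coloneqq[M+\tau M:M].
\]
Choose a lattice $L$ with $\tau L=L$, scaled so as to contain $M$. Then $\Lambda\subseteq L$, so $\Lambda$ is a lattice. The inclusion $\tau\Lambda\subseteq\Lambda$ is an equality, because both sides have the same index in $L$. As $\Lambda$ is stable under $F$ and $V$, it is a superspecial Dieudonn\'e module, and
\[
F\Lambda=V\Lambda,\qquad F^2\Lambda=p\Lambda.
\]

\begin{lemma}\label{lem:pigeon}
We have $F^c\Lambda\subseteq M$.
\end{lemma}

\begin{proof}
The lattices $E_j\coloneqq M+(\tau M\cap F^j\Lambda)$ decrease from $E_0=M+\tau M$, and they all contain $M$. Hence $E_j=E_{j+1}$ for some $j\leq c$. For this $j$ put
\[
U\coloneqq(M\cap F^j\Lambda)+F^{j+1}\Lambda=(M+F^{j+1}\Lambda)\cap F^j\Lambda.
\]
Then $\tau U\subseteq U$, because
\[
\tau(M\cap F^j\Lambda)=\tau M\cap F^j\Lambda\subseteq E_{j+1}\cap F^j\Lambda\subseteq U.
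\]
Since $U$ contains $F^jM$, it contains $\sum_n\tau^nF^jM=F^j\Lambda$. Thus
\begin{equation}\label{eq:step}
F^j\Lambda\subseteq M+F^{j+1}\Lambda.
\end{equation}
Applying powers of $F$ to \eqref{eq:step} shows that $M+F^n\Lambda$ is the same for all $n\geq j$. It equals $M$ for large $n$, as $F^2\Lambda=p\Lambda$. Therefore $F^c\Lambda\subseteq F^j\Lambda\subseteq M$.
\end{proof}

\begin{lemma}\label{lem:count}
The integer $c$ is even, $c\leq 2a$, and $c<g$.
\end{lemma}

\begin{proof}
Write $c=c_0+c_1$ with $c_i=[M_i+\tau M_i:M_i]$. The pairing makes $M_1$ the dual lattice of $M_0$. Since $\langle\tau x,\tau y\rangle=\sigma^2\langle x,y\rangle$, it also makes $\tau M_1$ the dual of $\tau M_0$. Hence
\[
c_0=[M_1:M_1\cap\tau M_1]=[M_1+\tau M_1:\tau M_1]=c_1,
\]
where the last equality holds because $M_1$ and $\tau M_1$ have the same index in $\Lambda_1=\tau\Lambda_1$. So $c=2c_1$. Applying $V$, we find
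\[
c_1=[VM_1+FM_1:VM_1]\leq[M_0:VM_1]=a,\qquad c=[VM+FM:VM]\leq[M:VM]=g.
\]
If $c=g$, then $M=VM+FM\subseteq F\Lambda$. As $F\Lambda$ is $\tau$-stable, this forces $\Lambda=F\Lambda$, and so $\Lambda=p\Lambda$, which is absurd.
\end{proof}

\begin{corollary}\label{cor:upper}
We have $q_X\leq c/2\leq q_{\max}$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:count}, $c/2$ is an integer not exceeding $q_{\max}$. By Lemma~\ref{lem:pigeon}, $p^{c/2}\Lambda=F^c\Lambda\subseteq M\subseteq\Lambda$.
\end{proof}

\section{Minimal Heights}\label{sec:heights}

It remains to realize each value $q\leq q_{\max}$. One module for each $q$ will serve for every signature.

\begin{example}\label{ex:C}
Let $q\geq0$ and $h=2q+1$. Let $C_q$ be the free $W$-module with basis $(e_j)_{j\in\zz/2h}$. Define
\[
Fe_j=\begin{cases}e_{j+1}&\text{if }0\leq j<h,\\ pe_{j+1}&\text{if }h\leq j<2h,\end{cases}
\qquad V=pF^{-1}.
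\]
Place $e_j$ in degree $0$ for odd $j$ and in degree $1$ for even $j$. Choose $\delta\in W^\times$ with $\sigma\delta=-\delta$, set $\langle e_j,e_{j+h}\rangle=(-1)^j\delta$, and let all other pairs of basis vectors be orthogonal.

This pairing is perfect. Because $h$ is odd, it is alternating and both graded pieces are isotropic. Exactly one of $Fe_j$ and $Fe_{j+h}$ carries a factor $p$, so
\[
\langle Fe_j,Fe_{j+h}\rangle=p(-1)^{j+1}\delta=p\,\sigma\langle e_j,e_{j+h}\rangle,
\]
and for other pairs both sides vanish. The quotient $C_q/VC_q$ has basis $e_0,\dots,e_{2q}$. Thus $C_q$ is a unitary Dieudonn\'e module of signature $(q,q+1)$. It is supersingular, since $\tau^h$ fixes every $e_j$ and so $\sum_{0\leq n<h}\tau^nC_q$ is $\tau$-invariant.

In particular $C_0$ is superspecial of signature $(0,1)$. Exchanging its two degrees gives a superspecial module $\overline C_0$ of signature $(1,0)$.
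\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Corollary~\ref{cor:upper}. Let $0\leq q\leq q_{\max}$. Then $q\leq a$ and $q+1\leq g-a$, so we may form
\begin{equation}\label{eq:Y}
M=C_q\oplus\overline C_0^{\,\oplus(a-q)}\oplus C_0^{\oplus(g-a-q-1)}.
\end{equation}
This is the module of a supersingular unitary group $Y$ of signature $(a,g-a)$. The summand $C_q$ has minimal height at most $q$, by Corollary~\ref{cor:upper} if $q>0$ and trivially if $q=0$. The other summands are superspecial, so $q_Y\leq q$.

Conversely, if $p^rL\subseteq M\subseteq L$ with $\tau L=L$, then $M$ contains $p^r\tau^qe_0=p^{r-q}e_{2q}$, so $r\geq q$. Hence $q_Y=q$.
\end{proof}

\section{Isogeny Cutoffs}\label{sec:cutoffs}

We now apply the same lemmas to isogeny cutoffs. Let $X$, $M$, $\Lambda$ and $c$ be as in Section~\ref{sec:isogenies}.

\begin{definition}[cf.\ {\cite[Section 5]{ABFGGN}}]
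The \emph{enhanced isogeny cutoff} $\widetilde b_X$ is the least $m\geq1$ with the following property: a unitary group $X'$ of the same signature is isogenous to $X$ whenever $X'[p^m]\cong X[p^m]$ compatibly with the actions and quasi-polarizations. We write $B_{(a,g-a)}$ and $\widetilde B_{(a,g-a)}$ for the largest values of $b_X$ and $\widetilde b_X$ on supersingular unitary groups of signature $(a,g-a)$.
\end{definition}

In one of the two degrees, Lemma~\ref{lem:pigeon} can be improved by one step.

\begin{lemma}\label{lem:graded}
If $c>0$, then $F^{c-1}\Lambda_i\subseteq M$ for some $i\in\{0,1\}$.
\end{lemma}

\begin{proof}
We return to the proof of Lemma~\ref{lem:pigeon}, in which all lattices are graded. If $E_j=E_{j+1}$ for some $j<c$, that proof gives $F^{c-1}\Lambda\subseteq M$. Otherwise each step of $E_0\supsetneq\dots\supsetneq E_c$ has index one, so $E_{c-1}$ and $E_c$ agree in one of the two degrees. Since $\tau$ preserves degrees, the derivation of \eqref{eq:step} with $j=c-1$ is valid in that degree. For the corresponding $i$ it gives $F^{c-1}\Lambda_i\subseteq M+F^c\Lambda=M$.
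\end{proof}

Part (a) of the next lemma is a form of the inequality $b_X\leq q_X+1$ of \cite[Lemma 6.3 and Remark 6.4]{LNV}.

\begin{lemma}\label{lem:cutoff}
Let $m\geq1$.
\begin{enumerate}
\item[(a)] If $F^{2m-1}\Lambda\subseteq M$, then $b_X\leq m$.
\item[(b)] If $F^{2m-1}\Lambda_i\subseteq M$ for some $i$, then $\widetilde b_X\leq m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $X'[p^m]\cong X[p^m]$, compatibly with the actions in case (b). Lift the induced isomorphism of Dieudonn\'e modules modulo $p^m$ to a $W$-linear isomorphism, graded in case (b). The module of $X'$ is then $(M,F',V')$ with $F'\equiv F$ and $V'\equiv V$ modulo $p^m$.

Put $(P,L)=(M,\Lambda)$ in case (a) and $(P,L)=(M_{1-i},\Lambda_i)$ in case (b). Let $\Gamma=F^{-1}L=V^{-1}L$. By hypothesis, $p^m\Gamma=F^{2m-1}L\subseteq P\subseteq\Gamma$. As $F'-F$ maps $P$ into $p^mL$, it maps $\Gamma$ into $L$. Hence $F'\Gamma\subseteq L$. Moreover $F'P=FP$, since both contain $pM$ (in case (b), $pM_i$) and they agree modulo this lattice. Therefore
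\[
[F'\Gamma:FP]=[\Gamma:P]=[L:FP],
\]
and so $F'\Gamma=L$. In the same way $V'\Gamma=L$. Thus $V'^{-1}F'$ maps each of $\Gamma$ and $L$ onto itself, and hence also the lattice $\Gamma+L$ of $N$. So $X'$ is supersingular. It has the same height as $X$, and is therefore isogenous to $X$.
\end{proof}

For the lower bounds we use variants of the perturbations in \cite[Examples 5.4 and 5.6]{ABFGGN}, testing supersingularity on a characteristic polynomial.

\begin{example}\label{ex:perturb}
Let $m\geq 1$, and let $u$ be an automorphism of the $W$-module $C_q$ given by an integer matrix congruent to $1$ modulo $p^m$. Then $(C_q,uF,Vu^{-1})$ is a Dieudonn\'e module that agrees with $C_q$ modulo $p^m$. Let $A$ be the matrix of $uF$; it has integer entries. If the new module is supersingular, then the matrices $p^{-n}A^{2n}$, $n\geq0$, are $p$-adically bounded. The eigenvalues of $A$ then have valuation at least $1/2$, so the coefficient of $T^{2h-\ell}$ in $\chi(T)=\det(T-A)$ has valuation at least $\ell/2$.

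This condition fails for the two choices of $u$ below. In each, $u$ fixes the basis vectors that are not mentioned. Also, the vectors $A^ne_0$ with $-h\leq n<h$ form a basis of $\qq^{2h}$, so $\chi$ is the only monic polynomial of degree $2h$ that kills $e_0$.

(a) Let $m=q\geq1$ and $ue_h=e_h+p^qe_0$. Then $e_h=(A^h-p^q)e_0$ and $A^he_h=p^he_0$, so
\[
\chi(T)=T^{2h}-p^qT^h-p^h.
\]
The condition fails for $\ell=h=2q+1$.

(b) Let $m=q-1\geq1$, and set $ue_{h-1}=e_{h-1}+p^{q-1}e_0$ and $ue_h=e_h-p^{q-1}e_{2h-1}$. This $u$ preserves the grading. It preserves the pairing because $\langle e_0,e_h\rangle=\langle e_{h-1},e_{2h-1}\rangle$. So the new module is unitary of signature $(q,q+1)$, with the same grading and pairing as $C_q$. We have
\[
e_{h-1}=(A^{h-1}-p^{q-1})e_0,\quad Ae_{h-1}=e_h-p^{q-1}e_{2h-1},\quad A^he_h=p^he_0,\quad Ae_{2h-1}=pe_0.
\]
Applying $A^h$ to the second relation gives
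\[
\chi(T)=T^{2h}-p^{q-1}T^{h+1}+p^qT^{h-1}-p^h.
\]
The condition fails for $\ell=h-1=2q$.
\end{example}

\begin{theorem}\label{thm:cutoffs}
We have $B_{(a,g-a)}=q_{\max}+1$ and $\widetilde B_{(a,g-a)}=\max\{1,q_{\max}\}$.
\end{theorem}

The first equality and the lower bound in the second are contained in \cite[Theorem 5.8]{ABFGGN}. The upper bound in the second confirms the pattern considered, and left open, in \cite[Remark 5.9]{ABFGGN}.

\begin{proof}
Recall that $c\leq2q_{\max}$. Lemmas~\ref{lem:pigeon} and~\ref{lem:cutoff}(a) give $b_X\leq q_{\max}+1$. Let $m=\max\{1,q_{\max}\}$. Then $F^{2m-1}\Lambda_i\subseteq M$ for some $i$, by Lemma~\ref{lem:graded} if $c>0$ and because $\Lambda=M$ if $c=0$. So $\widetilde b_X\leq m$ by Lemma~\ref{lem:cutoff}(b).

Now let $Y$ be given by \eqref{eq:Y} with $q=q_{\max}$. Replacing the summand $C_q$ by either module of Example~\ref{ex:perturb} produces a group that is not supersingular. This shows that $b_Y>q$ if $q\geq1$, and that $\widetilde b_Y>q-1$ if $q\geq2$. In the remaining cases the required lower bound is $1$, which holds by definition.
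\end{proof}

\section{An Application to Unitary Shimura Varieties}\label{sec:shimura}

Let $\mathcal M$ be the special fiber of a PEL Shimura variety for $\mathsf{GU}(a,g-a)$ at an inert prime $p>2$, with hyperspecial level at $p$. Each point of $\mathcal M(k)$ determines a unitary $p$-divisible group of signature $(a,g-a)$. Two points lie in the same \emph{$\mathrm{BT}_m$ stratum} when the $p^m$-torsion subgroups of these groups are isomorphic with their unitary structures. The following statement is proved in \cite[Section 6]{ABFGGN} for $m\geq q_{\max}+1$.

\begin{corollary}
For every $m\geq\max\{1,q_{\max}\}$, the supersingular locus of $\mathcal M(k)$ is a union of $\mathrm{BT}_m$ strata.
\end{corollary}

\begin{proof}
Suppose that a $\mathrm{BT}_m$ stratum contains a supersingular point, with group $X$. Theorem~\ref{thm:cutoffs} gives $\widetilde b_X\leq m$, so the group at every point of the stratum is isogenous to $X$.
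\end{proof}

\begin{thebibliography}{ABFGGN}

\bibitem[ABFGGN]{ABFGGN} E.~Andrews, D.~Bhamidipati, M.~Fox, H.~Goodson, S.~R.~Groen and S.~Nair, \emph{Analogues of Traverso's isogeny conjecture for some unitary $p$-divisible groups}, arXiv:2507.19708.

\bibitem[LNV]{LNV} E.~Lau, M.-H.~Nicole and A.~Vasiu, \emph{Stratifications of Newton polygon strata and Traverso's conjectures for $p$-divisible groups}, Ann. of Math. (2) \textbf{178} (2013), 789--834.

\bibitem[Li]{Li} K.-Z.~Li, \emph{Classification of supersingular abelian varieties}, Math. Ann. \textbf{283} (1989), 333--351.

\bibitem[LO]{LO} K.-Z.~Li and F.~Oort, \emph{Moduli of supersingular abelian varieties}, Lecture Notes in Math. 1680, Springer, 1998.

\bibitem[NV1]{NV1} M.-H.~Nicole and A.~Vasiu, \emph{Minimal truncations of supersingular $p$-divisible groups}, Indiana Univ. Math. J. \textbf{56} (2007), 2887--2897.

\bibitem[NV2]{NV2} M.-H.~Nicole and A.~Vasiu, \emph{Traverso's isogeny conjecture for $p$-divisible groups}, Rend. Semin. Mat. Univ. Padova \textbf{118} (2007), 73--83.

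\bibitem[VW]{VW} I.~Vollaard and T.~Wedhorn, \emph{The supersingular locus of the Shimura variety of $\mathrm{GU}(1,n-1)$ II}, Invent. Math. \textbf{184} (2011), 591--627.

\bibitem[Y]{Yang} Y.~Yang, \emph{Unipotent Brauer groups of abelian varieties: the supersingular staircase and low-dimensional classifications}, arXiv:2612.50638.

\end{thebibliography}

\end{document}
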